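\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vel}{\mathrm{v}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of the translating paraboloid]
{On the uniqueness of the translating paraboloid: a proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'in, Savas-Halilaj and Smoczyk showed that the translating paraboloid
is determined by its behavior at infinity. We derive their theorem from the
chain rule and the second derivative test. We also give a short proof of
their genus bound for translators with embedded ends.
\end{abstract}

\maketitle

\section{Introduction}

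Let $M^m$, $m\ge2$, be a connected manifold without boundary and put
$\vel=(0,\dots,0,1)\in\R^{m+1}$. An immersion $f:M^m\to\R^{m+1}$ is a
\emph{translating soliton}, or \emph{translator}, when its mean curvature
vector equals the normal part of $\vel$,
\begin{equation}\label{trans}
\vec H=\vel^\perp .
\end{equation}
The basic example is the \emph{translating paraboloid}, a rotationally
symmetric entire graph.

Mart\'in, Savas-Halilaj and Smoczyk \cite{MSS} proved that there is no other
complete embedded translator of finite genus whose only end is smoothly
asymptotic to a translating paraboloid. This result, which we regard as the
main theorem of their paper, is Theorem A of the journal version and
Theorem B of the preprint. We follow the numbering of the preprint. The
hypothesis on the end is spelled out for $m=2$ in \cite[(3.1)]{MSS}. It says
that, after a translation, the hypersurface is the union of a compact piece
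and the graph over $\{|x|\ge r\}\subset\R^m$ of a function of the form
\begin{equation}\label{asymp}
\frac{|x|^2}{2(m-1)}-\log|x|+O\big(|x|^{-1}\big).
\end{equation}
Our purpose is to give an elementary proof, in which embeddedness and the
genus play no role.

\begin{thma}
A complete translator $f:M^m\to\R^{m+1}$ whose only end is asymptotic to a
translating paraboloid, in the sense of \eqref{asymp}, maps $M^m$
diffeomorphically onto that paraboloid.
\end{thma}

The proof in \cite{MSS} uses Alexandrov's moving planes, as do the
extensions to other curvature flows in \cite{RT,T}. P\'erez-Garc\'ia
\cite[Section 4]{P} found a shorter proof, which compares the translator
with translated and rotated copies of itself. Bueno \cite[Theorem 5.2]{B}
treated immersed translators in $\mathbb H^2\times\R$. The shortest argument
of this kind that we know slides the paraboloid vertically until it touches
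the translator, a device already used for growth estimates in
\cite[Remark 3.2]{MSS}. All these arguments rest on the tangency principle.
That is, one writes two touching hypersurfaces as local graphs, derives a
linear elliptic equation for their difference, and applies Hopf's strong
maximum principle. Hershkovits \cite{He} obtained uniqueness in $\R^3$ under
much weaker asymptotic assumptions, by reducing it to \cite{MSS}.

We keep the comparison with vertical translates of the paraboloid, but we do
not need the tangency principle or any other result on elliptic equations.
In the second section we consider the height $w_\lambda$ of the dilated
immersion $\lambda f$ above the paraboloid, and show by the chain rule that
\[
\Delta w_\lambda=\lambda(1-\lambda)
\quad\text{at every critical point of }w_\lambda .
\]
Thus $w_\lambda$ has no local maximum if $0<\lambda<1$ and no local minimum
if $\lambda>1$. In the third section we take $\lambda$ close to $1$ and
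obtain Theorem A. Perturbing a solution to make an inequality strict is the
classical idea behind the weak maximum principle \cite[Theorem 3.1]{GT}, and
it is well known that a dilation changes the speed of a translator (see for
instance \cite[Section 3]{P}). The point here is that this change of speed
supplies the strict inequality, so that nothing has to be linearized or
estimated.

The last section is a complement, independent of Theorem A, and concerns the
genus bound \cite[Theorem D]{MSS}. Let $\Sigma_{g,k}$ be a closed oriented
surface of genus $g$ with $k$ punctures. For a translator with unit normal
$\xi$, the scalar mean curvature is $H=-\langle\xi,\vel\rangle$.

\begin{thmb}
Let $f:\Sigma_{g,k}\to\R^3$ be a complete translator with $H>-1$. Assume
that at each puncture $\limsup H^2<1$ and the height is bounded on one side.
If each end is embedded, then $g\le1$. If $f$ itself is an embedding, then
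$g=0$.
\end{thmb}

In \cite{MSS} the ends are closed by caps built with the curve shortening
flow. We count the rotation indices of the level curves instead. The bound
$g\le1$ is stated there without the assumption of embedded ends, although
the construction of the caps uses it. We do not prove that wider statement
(see Remark \ref{ends}).

\section{Translating solitons}

\subsection{The translating paraboloid}
By Altschuler and Wu \cite{AW} and Clutterbuck, Schn\"urer and Schulze
\cite[Lemma 2.2]{CSS}, the translating paraboloid $P$, suitably translated,
is the graph of a smooth function $b:\R^m\to\R$ with the expansion
\eqref{asymp}. We need this only to know that a function of the form
\eqref{asymp} differs from $b$ by a term tending to zero.

Define $\Phi:\R^m\times\R\to\R$ by
\[
\Phi(x,z):=z-b(x).
\]
Then $\langle D\Phi,\vel\rangle=1$. The level sets of $\Phi$ are the
vertical translates of $P$, so each of them is a translator.

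\subsection{A local formula}
Let $f:M^m\to\R^{m+1}$ be any translator, and let $\Delta$ be the Laplacian
of the metric induced by $f$. Equation \eqref{trans} reads
$\Delta f=\vel^\perp$. For $\lambda>0$ set
\[
w_\lambda:=\Phi(\lambda f):M^m\to\R .
\]

\begin{lemma}\label{key}
At a critical point of $w_\lambda$ we have
$\Delta w_\lambda=\lambda(1-\lambda)$.
\end{lemma}

\begin{proof}
Let $p$ be a critical point, $q=\lambda f(p)$ and $T=df(T_pM)$. Then
$D\Phi(q)$ is orthogonal to $T$, so that
$\langle D\Phi(q),\vel^\perp\rangle=\langle D\Phi(q),\vel\rangle=1$. The
chain rule gives
\begin{equation}\label{chain}
\begin{split}
\Delta w_\lambda(p)
&=\lambda^2\tr_TD^2\Phi(q)+\lambda\langle D\Phi(q),\Delta f(p)\rangle\\
&=\lambda^2\tr_TD^2\Phi(q)+\lambda .
\end{split}
\end{equation}
The level set of $\Phi$ through $q$ is also a translator with tangent space
$T$ at $q$, and $\Phi$ is constant on it. Formula \eqref{chain} for this
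translator, with $\lambda=1$, therefore reads $0=\tr_TD^2\Phi(q)+1$.
Substituting into \eqref{chain} proves the lemma.
\end{proof}

\section{Uniqueness of the translating paraboloid}

We can now prove the main result.

\begin{thma}
A complete translator $f:M^m\to\R^{m+1}$ whose only end is asymptotic to a
translating paraboloid, in the sense of \eqref{asymp}, maps $M^m$
diffeomorphically onto that paraboloid.
\end{thma}

\begin{proof}
By hypothesis $w_1$ tends to zero at infinity. We claim that it vanishes
identically.

Suppose that $w_1(p)=2\varepsilon>0$ at some point $p$. The set
$K=\{w_1\ge\varepsilon\}$ is compact, and $w_1=\varepsilon$ on $\partial K$.
Choose $\lambda\in(0,1)$ so close to $1$ that
$|w_\lambda-w_1|<\varepsilon/2$ on $K$. Then $w_\lambda$ is larger at $p$
than on $\partial K$, so its maximum over $K$ is attained at an interior
point. There $\Delta w_\lambda\le0$, whereas Lemma \ref{key} gives
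$\Delta w_\lambda=\lambda(1-\lambda)>0$.

If $w_1(p)=-2\varepsilon<0$, take $K=\{w_1\le-\varepsilon\}$ and $\lambda$
slightly larger than $1$. In the same way $w_\lambda$ has an interior
minimum, at which $0\le\Delta w_\lambda=\lambda(1-\lambda)<0$. This proves
the claim.

Hence $f$ is a local isometry from $M^m$ into $P$. Since $M^m$ is complete,
$f$ is a covering of $P$. Since $P$ is simply connected, it is a
diffeomorphism.
\end{proof}

\begin{remark}
The argument proves more than was stated.
\begin{enumerate}[(a)]
\item
We used neither the symmetry or convexity of $P$ nor a rate of decay. So $P$
may be any translator that is the graph of a smooth function $b$ on $\R^m$.
Every complete translator on which $z-b(x)$ tends to zero at infinity
coincides with $P$.

\item
It also applies without the strict ellipticity required by Hopf's principle.
Let $F$ be a function of the principal curvatures
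$\kappa_1\le\dots\le\kappa_m$, homogeneous of degree $\alpha>0$, such that
$F(\kappa)\le F(\kappa')$ whenever $\kappa_i\le\kappa_i'$ for all $i$.
Suppose that the graphs $P_1,P_2$ of $b_1,b_2\in C^2(\R^m)$ satisfy
$F(\kappa)=\langle\nu,\vel\rangle$ with respect to the upward normal $\nu$,
and that $b_1-b_2\to0$ at infinity. Then $b_1=b_2$. Indeed, if $b_1>b_2$
somewhere, we find as above a $\lambda\in(0,1)$ for which $\lambda P_1$
touches a vertical translate of $P_2$ locally from below. Comparing
curvatures at that point gives
$\lambda^{-\alpha}\langle\nu,\vel\rangle\le\langle\nu,\vel\rangle$, which is
false. Now exchange $b_1$ and $b_2$.
\end{enumerate}
\end{remark}

\section{The two-dimensional case}

Let $u=\langle f,\vel\rangle$ be the height function of a translator in
$\R^3$. Its gradient is the tangential part of $\vel$, so \eqref{trans}
gives
\[
\nabla u=\vel+H\xi,\qquad|\nabla u|^2=1-H^2,\qquad\Delta u=H^2 .
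\]
In particular $\Delta u=1$ at critical points, and $u$ has no local maximum.

We will use two classical theorems. By the Poincar\'e--Hopf theorem
\cite[\S6]{Mi}, if a vector field on a compact surface $S$ has isolated zeros
and points outward along $\partial S$, then its indices add up to $\chi(S)$.
By the Umlaufsatz \cite{Ho}, a regular simple closed plane curve has rotation
index $1$ if its interior lies on its left, and $-1$ if it lies on its right.

\begin{proof}[Proof of Theorem B]
There are three steps.

\smallskip
{\bf Step 1.} \emph{Cutting off the ends.}
Choose $\delta>0$ and disjoint closed punctured discs $E_1,\dots,E_k$ around
the punctures, on each of which $|\nabla u|\ge\delta$ and $u$ is bounded on
one side. Suppose that $u\ge c$ on $E_j$. By completeness, the integral curve
of $-\nabla u/|\nabla u|$ starting at $p\in E_j$ exists for as long as it
stays in $E_j$. Along it $u$ decreases at rate at least $\delta$, so it
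reaches $\partial E_j$ within length $(u(p)-c)/\delta$. Thus
\[
u\ge c+\delta\operatorname{dist}(\,\cdot\,,\partial E_j)\quad\text{on }E_j,
\]
and $u\to+\infty$ at the puncture. Likewise $u\to-\infty$ on an end where it
is bounded above.

Take $L$ larger than the maximum of $|u|$ outside the interiors of the $E_j$.
On $E_j\cap\{|u|\ge L\}$ the function $|u|$ is proper and has no critical
points. The gradient flow therefore identifies this set with
$\gamma_j\times[L,\infty)$, where $\gamma_j=E_j\cap\{|u|=L\}$. As $E_j$ has
one end, $\gamma_j$ is a single circle. Hence $S=\{|u|\le L\}$ is a compact
connected surface with $\chi(S)=2-2g-k$. We call $\gamma_j$ an \emph{upper}
or a \emph{lower} curve according to whether $u=L$ or $u=-L$ on it.

\smallskip
{\bf Step 2.} \emph{Counting rotation indices.}
Since $H>-1$, the vector $\xi-\vel$ never vanishes. Let $R$ be the reflection
in the plane orthogonal to it. It exchanges $\xi$ and $\vel$, and so maps
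each tangent plane isometrically onto the horizontal plane $\R^2$. This
trivializes $TS$ and orients $S$.

Let $\eta$ be the outward unit conormal of $\partial S$, and let $\tau$ be
the unit tangent for which $(\eta,\tau)$ is positive. Being orthogonal to
both $\xi$ and $\vel$, the vector $\tau$ is fixed by $R$. So the winding
number of $R\tau$ along $\gamma_j$, and hence that of $R\eta$, is the
rotation index $n_j$ of the plane curve $f|_{\gamma_j}$. Extend $\eta$ to a
vector field on $S$ with isolated zeros. The sum of its indices is the total
winding number of $R\eta$ along $\partial S$, and therefore
\begin{equation}\label{count}
2-2g-k=n_1+\dots+n_k .
\end{equation}
If the ends are embedded, then for large $L$ each $n_j$ is $\pm1$. Thus
$g\le1$, with equality only if every $n_j$ is $-1$.

\smallskip
{\bf Step 3.} \emph{The embedded case.}
Suppose that $f$ is an embedding and $g=1$. The vector $R\eta$ points to the
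right of $\tau$. As $n_j=-1$, it points to the inside of $f(\gamma_j)$. On
the other hand $\eta=\pm\nabla u/|\nabla u|$, with the plus sign on upper
curves, and
\[
R\nabla u=\xi+H\vel
\]
is the horizontal part of $\xi$. So this horizontal part points to the inside
of every upper curve and to the outside of every lower curve.

The surface $f(S)$ separates the slab $\{|x_3|\le L\}$ into two components,
and $\xi$ points everywhere into the same one. Let $U$ be the unbounded
component. Since $u$ has no local maximum, there is an upper curve, and an
outermost one shows that $\xi$ points away from $U$. Along an outermost lower
curve $\xi$ would point into $U$, so there are no lower curves. Hence $u$
attains its minimum at an interior point of $S$. The region below that point
belongs to $U$, so $\xi=\vel$ there. This contradicts $H>-1$.
\end{proof}

\begin{remark}\label{ends}
Formula \eqref{count} holds for immersed ends as well, but it yields $g\le1$
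only if $\sum n_j\ge-k$. This does not follow from the conditions on the
Gau{\ss} map and the height alone. Take a pair of pants with three vertical
cylindrical ends whose height has just one critical point, and choose
$\xi=-\vel$ at that point. Its finite covers are complete, have Gau{\ss} map
omitting $\vel$, satisfy the conditions on the ends, and have arbitrarily
large genus. So some assumption on the ends is needed in
\cite[Theorem 4.2]{MSS}, which concerns general immersions and from which
\cite[Theorem D]{MSS} is deduced. These covers are not translators, and we
leave undecided whether $g\le1$ holds for translators with non-embedded ends.
\end{remark}

\end{document}
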